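\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the weak rate for non-smooth functionals of
stochastic differential equations with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ngo and Taguchi showed that the Euler--Maruyama scheme has weak order
$\frac\alpha2\wedge\frac14$ for measurable path functionals when the noise is
additive and the drift, of sub-linear growth, is the sum of an $\alpha$-H\"older
function and a possibly discontinuous one. We give a short self-contained proof.
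A pathwise inequality between the two Girsanov densities reduces the theorem to
a single Gaussian integral. A brief supplement weakens the integrability
required of the functional and, for bounded functionals, gives the same order
for drifts of linear growth.
\\
\textbf{2010 Mathematics Subject Classification}: 60H35, 65C30\\\\
\textbf{Keywords}: Euler--Maruyama scheme, Girsanov theorem, Irregular drift,
Path functional, Weak error
\end{abstract}

\section{Introduction}

Fix $T>0$, a point $x_0\in\R^d$ and an invertible $d\times d$ matrix $\sigma$,
and consider the equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(X_s)\,ds+\sigma W_t,\qquad 0\le t\le T,
\end{equation}
driven by a $d$-dimensional Brownian motion $W$. To compute $\E[f(X)]$ for a
functional $f$ of the path, one usually simulates the Euler--Maruyama scheme
\begin{equation}\label{euler}
X^h_t=x_0+\int_0^t b(X^h_{\eta_h(s)})\,ds+\sigma W_t,\qquad
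\eta_h(s)=h\lfloor s/h\rfloor .
\end{equation}
The question is how fast the bias $\E[f(X)]-\E[f(X^h)]$ vanishes with the step
$h$.

Much is known when $f$ depends only on the terminal value. The order is $1$ for
smooth coefficients \cite{TT,BT}, and at least $\alpha/2$ for $\alpha$-H\"older
coefficients and smooth $f$ \cite{MP}. Bencheikh and Jourdain \cite{BJ} obtained
order $1/2$ when $b$ and $f$ are only bounded and measurable. For functionals of
the whole path the natural tool is Girsanov's theorem, which Mackevi\v{c}ius
\cite{M} applied to the weak error for Lipschitz drift. By this method Ngo and
Taguchi \cite{NT} proved the order $\frac\alpha2\wedge\frac14$ for a large class
of discontinuous unbounded drifts, with no regularity of $f$. Related arguments
appear in \cite{BS,TaTa} for path-dependent drifts, and in the work of Suo, Yuan
and Zhang \cite{SYZ}, which is the closest to ours.

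The purpose of this note is to simplify the proof of the theorem of \cite{NT}.
We keep its starting point, which is to compare the densities $Z$ and $Z^h$ of
$X$ and $X^h$ with respect to the driftless process. The main effort in
\cite{NT} goes into the $L^2$ norm of the Lebesgue integral in
$\log Z-\log Z^h$. We never take a norm of that term. Instead we dominate both
drifts by one random variable $U$, which does not depend on $h$, and obtain the
pathwise inequality
\[
|Z-Z^h|\le (Z+Z^h)(1+\sqrt T\,U)\,\big(|M|+\sqrt A\,\big),
\]
where $M$ is a stochastic integral and $A$ is its quadratic variation. The same
variable $U$ justifies the change of measure and bounds all moments of the first
two factors. The last factor has $L^2$ norm at most $2\sqrt{\E[A]}$, so only the
number $\E[A]$ remains to be estimated.

Section \ref{sec:main} contains the statements and a comparison with earlier
proofs. The theorem of \cite{NT} is proved in Sections
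\ref{sec:change}--\ref{sec:proof}, and the supplement in Section \ref{sec:supp}.

\section{Main Results}\label{sec:main}

\subsection{Notations}

We work on a filtered probability space $(\Omega,\F,(\F_t),\PP)$ satisfying the
usual conditions and carrying the $(\F_t)$-Brownian motion $W$. The norm of
$L^p(\PP)$ is written $\|\cdot\|_p$.

The following classes are those of \cite{NT}. A Borel function
$\zeta:\R^d\to\R$ belongs to $\mathcal A$ if there are $K>0$ and functions
$\zeta_N\in C^1(\R^d)$ such that $\zeta_N\to\zeta$ in $L^1_{loc}(\R^d)$ and, for
all $N$, all $a\in\R^d$ and all $\rho>0$,
\begin{align}
|\zeta_N(a)|+|\zeta(a)|&\le Ke^{K|a|},\label{A2}\\
\int_{\R^d}|\nabla\zeta_N(x+a)|\,e^{-|x|^2/\rho}\,dx
&\le Ke^{K|a|+K\rho}\rho^{(d-1)/2}.\label{A3}
\end{align}
Indicators of half-spaces and of rectangles are examples. For $\alpha\in(0,1]$,
we write $b\in\mathcal B(\alpha)$ if $b=b^H+b^A$, where $b^H:\R^d\to\R^d$ is
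$\alpha$-H\"older continuous and every coordinate $b^A_j$ of $b^A$ lies in
$\mathcal A$. We say that $b$ has \emph{linear growth} if $|b(x)|/(1+|x|)$ is
bounded, and \emph{sub-linear growth} if this ratio also tends to $0$ at
infinity. Finally, put
\[
B_t=x_0+\sigma W_t,\qquad \gamma=\frac\alpha2\wedge\frac14 .
\]

\subsection{Weak approximation of stochastic differential equations}

As in \cite{NT}, $X$ denotes a weak solution of \eqref{sde}, assumed unique in
law. All functionals $f:C([0,T];\R^d)\to\R$ are Borel measurable. Our main
object is the following result, which is Theorem 2.6 of \cite{NT} (we use the
numbering of the arXiv version).

\begin{theorem}\label{main}
Let $b\in\mathcal B(\alpha)$ have sub-linear growth and let $r>2$. There is a
constant $C$ such that, for all $h>0$ and all $f$ with $\E[|f(B)|^r]<\infty$,
\begin{equation}\label{rate}
\big|\E[f(X)]-\E[f(X^h)]\big|
\le C\,\big(\E[|f(B)|^r]\big)^{1/r}\,h^{\frac\alpha2\wedge\frac14}.
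\end{equation}
\end{theorem}

\begin{remark}
The exponent $1/r$ in \eqref{rate} is printed as $2/r$ in \cite{NT}. This is a
misprint: replacing $f$ by $\lambda f$ and letting $\lambda\downarrow0$ would
force the error to vanish for every $f$, and the H\"older inequality used there
gives $1/r$. When $\E[|f(B)|^r]\ge1$, \eqref{rate} implies the printed bound.

The constant in \cite{NT} is written $C(x_0,b,\sigma,T)$, although the proof
given there makes it depend on $r$ too. So does our basic proof. Part (i) of the
next theorem removes this dependence.
\end{remark}

\begin{theorem}\label{supp}
Let $b\in\mathcal B(\alpha)$.
\begin{itemize}
\item[(i)] If $b$ has sub-linear growth, then \eqref{rate} holds for every
$r>1$, and one constant $C(x_0,b,\sigma,T)$ serves for all $r\ge2$.
\item[(ii)] If $b$ has linear growth, then there is a constant $C$ such that
$|\E[f(X)]-\E[f(X^h)]|\le C\sup|f|\,h^{\gamma}$ for all $h>0$ and all bounded
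$f$.
\end{itemize}
\end{theorem}

Part (ii) adds a rate to Theorem 2.5 of \cite{NT}. Unlike the linear growth
result of \cite{SYZ}, it needs no smallness of $T$.

\begin{remark}
We compare the proof of Theorem \ref{main} with the earlier ones.
\begin{itemize}
\item[(i)] The proof in \cite{NT} expands the square of the Lebesgue integral in
$\log Z-\log Z^h$. This leads to four estimates involving four Brownian times
(Lemma 3.5), to singular double integrals in time (Lemma 3.6), and to their
assembly (Lemma 3.7). All of this is replaced by the single line
\eqref{lebesgue} below. We also dispense with the Gronwall bounds for $X$ and
$X^h$ (Lemma 3.1) and with the closure properties of $\mathcal A$
(Proposition 2.1). What we retain, and prove again in shorter form, are the
classical Cauchy--Schwarz bound for stochastic exponentials (Lemma 3.2) and the
mean value argument for $\mathcal A$ (Lemma 3.4).

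\item[(ii)] Four-time estimates are already avoided in \cite{SYZ}, and the
direction in which we change measure is that of \cite{BS,SYZ}. In \cite{SYZ} the
exact and the discretized drift have separate exponential estimates. The
stochastic integral is handled by the Burkholder--Davis--Gundy inequality, and
the Lebesgue integral in a second norm, through a further H\"older inequality at
each time. Here one envelope covers both drifts, and the It\^o isometry reduces
both integrals to $\E[A]$. The theorem of \cite{SYZ} does not contain Theorem
\ref{main}. It concerns bounded functions of $X_t$, and it assumes an increment
bound uniform in the starting point, whereas \eqref{A3} allows exponential
growth in $a$.
\end{itemize}
\end{remark}

\section{Proofs}

Since $X^h=X^T$ for $h\ge T$, we may assume $h\le T$. The letter $C$ denotes
constants that may change from line to line and never depend on $h$ or $f$. Set
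\[
u_t=\sigma^{-1}b(B_t),\qquad u^h_t=u_{\eta_h(t)},\qquad v_t=u_t-u^h_t,\qquad
A=\int_0^T|v_t|^2dt,
\]
and introduce the envelope
\[
U=\sup_{|x|\le S}|\sigma^{-1}b(x)|,\qquad\text{where } S=\sup_{t\le T}|B_t|.
\]
Thus $|u_t|\le U$ and $|u^h_t|\le U$ for all $t$ and $h$. By the reflection
principle, $\E[e^{\delta S^2}]<\infty$ for some $\delta>0$.

\subsection{Change of measures}\label{sec:change}

For a progressively measurable process $w$ with $|w_t|\le U$, write
\[
\mathcal E(w)=\exp\Big(\int_0^T w_t\cdot dW_t-\frac12\int_0^T|w_t|^2dt\Big),
\qquad Z=\mathcal E(u),\qquad Z^h=\mathcal E(u^h).
\]
We use the theorems of Novikov and Girsanov \cite[Section 3.5]{KS}. If
$\E[\exp(\frac12\int_0^T|w_t|^2dt)]<\infty$, then $\E[\mathcal E(w)]=1$. If
$\E[\mathcal E(w)]=1$, then $\widetilde W=W-\int_0^\cdot w_t\,dt$ is a Brownian
motion on $[0,T]$ under the measure $\mathcal E(w)\,d\PP$.

\begin{lemma}\label{lem:change}
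Let $b$ have sub-linear growth. Then $U$, $Z$ and $Z^h$ are bounded in every
$L^p$, $1\le p<\infty$, uniformly in $h$. If $f(B)\in L^r$ for some $r>1$, then
\begin{equation}\label{rep}
\E[f(X)]-\E[f(X^h)]=\E\big[f(B)(Z-Z^h)\big].
\end{equation}
\end{lemma}

\begin{proof}
Sub-linear growth gives $\lambda U^2\le\delta S^2+C_\lambda$ for each
$\lambda>0$, so $\E[e^{\lambda U^2}]<\infty$ for each $\lambda$. Let $w$ be $u$
or $u^h$. Novikov's condition then holds for every multiple of $w$. Since
$\mathcal E(w)^p\le\mathcal E(2pw)^{1/2}e^{p^2TU^2}$, the Cauchy--Schwarz
inequality yields
\[
\E[\mathcal E(w)^p]\le\big(\E[e^{2p^2TU^2}]\big)^{1/2}<\infty .
\]
Next, $B_t=x_0+\int_0^t\sigma w_s\,ds+\sigma\widetilde W_t$. Under
$\mathcal E(w)\,d\PP$, this is equation \eqref{sde} if $w=u$, and equation
\eqref{euler} if $w=u^h$. Both have uniqueness in law, the second because it is
an explicit recursion. Hence $\E[f(X)]=\E[f(B)Z]$ and
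$\E[f(X^h)]=\E[f(B)Z^h]$, all terms being integrable by H\"older's inequality.
\end{proof}

\subsection{An auxiliary estimate}\label{sec:aux}

The dependence on $x_0$ in the next lemma matters only for Theorem \ref{supp}.

\begin{lemma}\label{lem:A}
Let $b\in\mathcal B(\alpha)$ have linear growth. Then
$\E[A]\le Ce^{C|x_0|}h^{2\gamma}$, where $C$ does not depend on $x_0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal A$, $y\in\R^d$ and $0<s\le T$. We first show that
\begin{equation}\label{shift}
\E\big[|\zeta(B_s+y)-\zeta(B_s)|^2\big]
\le Ce^{2K(|x_0|+|y|)}\frac{|y|}{\sqrt s}.
\end{equation}
Bounding one factor of the square by \eqref{A2} and the other by the gradient,
we have
\[
|\zeta_N(x_0+x+y)-\zeta_N(x_0+x)|^2
\le 2Ke^{K(|x_0|+|x|+|y|)}\,|y|\int_0^1|\nabla\zeta_N(x+x_0+\theta y)|\,d\theta .
\]
Put $\rho=4\|\sigma\|^2s$, where $\|\sigma\|$ is the operator norm. The density
$g$ of $\sigma W_s$ is at most $C\rho^{-d/2}e^{-2|x|^2/\rho}$, and
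$K|x|\le|x|^2/\rho+K^2\rho/4$. Therefore
$e^{K|x|}g(x)\le C\rho^{-d/2}e^{-|x|^2/\rho}$. Integrating the last display
against $g$ and using \eqref{A3} with $a=x_0+\theta y$, we get \eqref{shift} for
$\zeta_N$, uniformly in $N$. Fatou's lemma along an almost everywhere convergent
subsequence gives it for $\zeta$.

Now let $h\le t\le T$ and $s=\eta_h(t)$, so that $s\ge t/2$. The increment
$Y=B_t-B_s$ is independent of $B_s$ and has the law of
$\sqrt{t-s}\,\sigma W_1$, with $t-s\le h$. Apply the H\"older condition to $b^H$
and, conditionally on $Y$, apply \eqref{shift} to each $b^A_j$. This gives
\[
\E[|v_t|^2]
\le C\,\E[|Y|^{2\alpha}]+\frac{Ce^{C|x_0|}}{\sqrt s}\,\E\big[|Y|e^{C|Y|}\big]
\le Ce^{C|x_0|}\big(h^\alpha+\sqrt{h/t}\,\big).
\]
For $t<h$ we use $\E[|v_t|^2]\le4\E[U^2]\le C(1+|x_0|)^2$. Integration in $t$
yields $\E[A]\le Ce^{C|x_0|}(h+h^\alpha+\sqrt h)$, which proves the lemma.
\end{proof}

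\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Let $M=\int_0^Tv_t\cdot dW_t$. Then
$\log Z-\log Z^h=M-\frac12\int_0^Tv_t\cdot(u_t+u^h_t)\,dt$, and on every path
\begin{equation}\label{lebesgue}
\Big|\frac12\int_0^Tv_t\cdot(u_t+u^h_t)\,dt\Big|
\le U\int_0^T|v_t|\,dt\le U\sqrt{TA}.
\end{equation}
Since $|e^x-e^y|\le(e^x+e^y)|x-y|$, it follows that
\begin{equation}\label{pathwise}
|Z-Z^h|\le G\,\big(|M|+\sqrt A\,\big),\qquad G=(Z+Z^h)(1+\sqrt T\,U).
\end{equation}
By Lemma \ref{lem:change}, $G$ is bounded in every $L^q$, $q<\infty$, uniformly
in $h$. Choose $q$ with $\frac1r+\frac1q+\frac12=1$. From \eqref{rep},
H\"older's inequality and the It\^o isometry $\E[M^2]=\E[A]$, we obtain
\[
\big|\E[f(X)]-\E[f(X^h)]\big|\le2\,\|f(B)\|_r\,\|G\|_q\,\sqrt{\E[A]} .
\]
Lemma \ref{lem:A} completes the proof.\qed

\subsection{Proof of Theorem \ref{supp}}\label{sec:supp}

We first show that, for $b\in\mathcal B(\alpha)$ of linear growth,
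\begin{equation}\label{Ap}
\|A\|_p\le C_p\,h^{2\gamma},\qquad 2\le p<\infty .
\end{equation}
Write $A_t=\int_0^t|v_s|^2ds$ and $t^+=(\eta_h(t)+h)\wedge T$. We have
$A_{t^+}-A_t\le4hU^2$. If $t^+<T$, then $t^+$ is a grid point, and the Markov
property together with Lemma \ref{lem:A} gives
$\E[A-A_{t^+}\mid\F_{t^+}]\le Ce^{C|B_{t^+}|}h^{2\gamma}$. As $U\le C(1+S)$, it
follows that for all $t\le T$,
\[
\E[A-A_t\mid\F_t]\le\E[\xi\mid\F_t],\qquad\text{where }\xi=Ce^{CS}h^{2\gamma}.
\]
We conclude by the argument of Garsia and Neveu (see \cite[Chapter VI]{DM}). The
identity $A^p=p(p-1)\int_0^T(A-A_t)A_t^{p-2}|v_t|^2dt$ and conditioning on
$\F_t$ give
\[
\E[A^p]\le p(p-1)\,\E\Big[\xi\int_0^TA_t^{p-2}|v_t|^2dt\Big]
=p\,\E[\xi A^{p-1}]\le p\,\|\xi\|_p\|A\|_p^{p-1}.
\]
The norm $\|A\|_p$ is finite because $A\le4TU^2$. Hence
$\|A\|_p\le p\|\xi\|_p$, which is \eqref{Ap}.

\medskip
Proof of (i). Let $p\ge2$. The Burkholder--Davis--Gundy inequality states that
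$\|M\|_{2p}\le C_p\|A\|_p^{1/2}$. So \eqref{pathwise} and \eqref{Ap} give
\[
\|Z-Z^h\|_p\le C_p\|G\|_{2p}\|A\|_p^{1/2}\le C_p\,h^\gamma .
\]
Now apply H\"older's inequality to \eqref{rep} with $p=2\vee\frac r{r-1}$. For
every $r\ge2$ this exponent equals $2$.

\medskip
Proof of (ii). We combine Girsanov's theorem with Pinsker's inequality, as is
done for smooth drifts in \cite{D}. Bene\v{s}' criterion
\cite[Corollary 3.5.16]{KS} states that $\E[\mathcal E(w)]=1$ whenever $w$ is a
progressively measurable functional of $W$ with
$|w_t|\le C(1+\sup_{s\le t}|W_s|)$. It applies to $u$ and $u^h$, so \eqref{rep}
holds for bounded $f$ by the same argument as before.

Let $d\Q=Z\,d\PP$ and $\widetilde W=W-\int_0^\cdot u_t\,dt$. Since $B$ solves
\eqref{sde} with noise $\widetilde W$, Gronwall's lemma gives
$U\le C(1+\sup_{t\le T}|\widetilde W_t|)$. Thus
$\E_\Q[e^{\lambda U^2}]<\infty$ for some $\lambda>0$. We have
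$\log Z=\int_0^Tu_t\cdot d\widetilde W_t+\frac12\int_0^T|u_t|^2dt$, and
stochastic exponentials have mean at most $1$. The Cauchy--Schwarz argument of
Lemma \ref{lem:change} therefore shows that, for small $\varepsilon\in(0,1)$,
\[
\E[Z^{1+\varepsilon}]=\E_\Q[Z^\varepsilon]
\le\big(\E_\Q[e^{(2\varepsilon^2+\varepsilon)TU^2}]\big)^{1/2}<\infty .
\]
By \eqref{Ap},
$\E_\Q[A]\le\|Z\|_{1+\varepsilon}\|A\|_{1+1/\varepsilon}\le Ch^{2\gamma}$.
Finally, $\log(Z/Z^h)=\int_0^Tv_t\cdot d\widetilde W_t+\frac12A$, so Pinsker's
inequality reads
\[
\|Z-Z^h\|_1^2\le2\,\E_\Q[\log(Z/Z^h)]=\E_\Q[A]\le Ch^{2\gamma}.
\]
Together with \eqref{rep}, this proves (ii).\qed

\end{document}
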